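\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Con}{Conjecture}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{3em}\hfill{$\square$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Monotonicity and smoothness of the connectivity function\\
for Bernoulli percolation on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

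\begin{document}
\maketitle

\begin{abstract}
For Bernoulli percolation on $\Z^2$ the probability $f_p(x)=\P_p(0\lra x)$ is conjectured to decrease whenever a coordinate of $x$ moves away from $0$. We show that at the critical point this conjecture has at most finitely many exceptions, and we find the asymptotic size of the decrease. For every $p\in(0,1)$ we show that $f_p$ is eventually strictly decreasing along every row of the lattice. The main new tool is a regularity estimate: at criticality, lattice derivatives of $f_p$ of order $k$ are at most $C_k|x|^{-k}f_p(x)$. It allows us to transfer information from the recently established scaling limit to single lattice steps.
\end{abstract}

\section{Introduction}

In Bernoulli bond percolation on $\Z^2$ every edge is open with probability $p\in(0,1)$ and closed otherwise, independently of the other edges. We write $x\lra y$ if an open path joins $x$ and $y$, and refer to \cite{G} for background. If an infection starts at the origin and spreads along open edges, it reaches $x$ with probability
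$$f_p(x):=\P_p(0\lra x).$$
The following folklore conjecture says that this probability decreases with the distance. It is the planar case of Conjecture 1 in \cite{KR}.

\begin{Con}\label{Con:Z2}
Monotonicity on the square lattice. For all $p\in(0,1)$ and $x,y\in\Z^2$ with $0\le x\le y$ componentwise we have $f_p(x)\ge f_p(y)$.
\end{Con}

The analogue for the Ising model is a classical inequality of Messager and Miracle-Sol\'e \cite{MM}. For percolation, de Lima, Procacci and Sanchis \cite{LPS} proved monotonicity along the axes for $p$ close to $0$. For $p<1/2$ the Ornstein--Zernike asymptotics of \cite{CI} give monotonicity along the axes at large distances. We know of no such result for $f_p$ when $p\ge1/2$. On other transitive graphs monotonicity in the distance can fail, see \cite{CL}.

K\"onig and Richthammer \cite{KR} showed that Conjecture \ref{Con:Z2} would follow from the bunkbed conjecture, but the latter has since been disproved \cite{GPZ}. They also proposed the following intermediate statement.

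\begin{Con}\label{Con:layer}
Monotonicity on layered graphs. For a connected graph $G$, vertices $o,v$ of $G$ and percolation on $G\times\Z$, the probability $\P_p((o,0)\lra(v,n))$ is non-increasing in $n\ge0$.
\end{Con}

For finite $G$ they proved this for $n\ge N(G)$, using a Markov chain of infection patterns. Their bound on $N(G)$ for a cycle is exponential in its length, so it gives no information on $\Z^2$.

Here we treat $\Z^2$ itself, i.e.\ $G=\Z$. There are two difficulties. At $p=1/2$ neighbouring values of $f_p$ differ by a relative amount of order $|x|^{-1}$, or even $|x|^{-2}$, whereas a scaling limit determines them only up to a relative error $o(1)$. We close this gap with a Markov chain of infection patterns on concentric boxes, whose transition probabilities hardly change when the inner box is shifted. For $p>1/2$ the function $f_p$ has a positive limit, and the remainder contains a covariance that is not covered by the known asymptotics for finite clusters \cite{CIL}. We write the remainder as a sum of positive terms and study the effect of inserting layers.

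Section \ref{Sec:results} contains the statements. The Markov chain and the regularity estimate are the subject of Section \ref{Sec:Markov}. Monotonicity is proved in Section \ref{Sec:critical} for $p=1/2$ and in Section \ref{Sec:noncritical} for $p\ne1/2$.

\section{Results}\label{Sec:results}

We write $e_1,e_2$ for the unit vectors, $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm. We set $f:=f_{1/2}$ and $\P:=\P_{1/2}$. Our main result concerns the critical point.

\begin{Thm}\label{Thm:crit}
As $|x|\to\infty$, uniformly in $x\in\Z^2$ with $x_1\ge0$,
\begin{equation}\label{equ:crit}
f(x)-f(x+e_1)=\Big(\frac5{24}+o(1)\Big)\frac{x_1+\frac12}{|x|^2}\,f(x).
\end{equation}
In particular, for $p=1/2$ Conjecture \ref{Con:Z2} holds for all but finitely many pairs $(x,y)$.
\end{Thm}

For general $p$ we obtain monotonicity in cones of arbitrarily large slope.

\begin{Thm}\label{Thm:all}
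For all $p\in(0,1)$ and $\sigma>0$ there is an $N$ such that
$$f_p(x+e_1)<f_p(x)\quad\text{ for all }x\in\Z^2\text{ with }x_1\ge N\text{ and }|x_2|\le\sigma x_1.$$
In particular, for $G=\Z$ and every $p$, Conjecture \ref{Con:layer} holds for all sufficiently large $n$.
\end{Thm}

\begin{Rem} Scope of the results.
\begin{itemize}
\item We do not prove Conjecture \ref{Con:Z2} in full. We have no explicit bound on the exceptional set, and our $N$ depends on $p$. For $p\ne1/2$ we do not treat the step from $x$ to $x+e_1$ when $x_1=o(|x|)$.
\item For $p=1/2$ both theorems use the scaling limit established in the recent preprint \cite{O}. It enters only in Proposition \ref{Prop:ratio}. The case $p\ne1/2$ and Theorem \ref{Thm:smooth} below do not depend on it.
\end{itemize}
\end{Rem}

To state the regularity estimate we adapt the infection patterns of \cite{KR} to boxes. Let $\La_r:=[-r,r]^2$, let $E_r$ be the set of edges contained in $\La_r$, and let $V_r:=\{x\in\Z^2:\|x\|=r\}$. Let $\pi(r)$ be the $\P$-probability that $0$ is connected to some $x$ with $\|x\|\ge r$.

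\begin{Def}
A pattern on $V_r$ is a partition $\xi$ of $V_r\cup\{*\}$, where $*$ stands for the infection. For a vertex $v\in\La_r$ let $h_{r,\xi}(v)$ be the $\P$-probability that $v$ can be joined to $*$ using open edges of $E_r$ and jumps within classes of $\xi$.
\end{Def}

Let $D_ih(v):=h(v+e_i)-h(v)$. For a multi-index $\alpha$ of order $|\alpha|=\alpha_1+\alpha_2$ let $D^\alpha:=D_1^{\alpha_1}D_2^{\alpha_2}$.

\begin{Thm}\label{Thm:smooth}
For every $k\ge1$ there is a constant $C_k$ such that for all $|\alpha|=k$, all integers $r\ge k$, all patterns $\xi$ on $V_r$ and all $x\ne0$
$$|D^\alpha h_{r,\xi}(0)|\le C_k\,r^{-k}\pi(r)\quad\text{ and }\quad|D^\alpha f(x)|\le C_k\,|x|^{-k}f(x).$$
\end{Thm}

Although these bounds are quantitative, we derive them from a qualitative property of the Markov chain.

\begin{Def}
For $s\in\Z^2$ with $\|s\|\le r$ let $U_s:=E_{8r}\setminus(E_r+s)$. Let $\Pi_{r,s}$ be the random partition of $V_r\cup V_{8r}$ given by the open paths in $U_s$, where $v\in V_r$ represents the vertex $v+s$.
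\end{Def}

\begin{Prop}\label{Prop:shift}
Let $p=1/2$. For every $\ep>0$ there are $\delta\in(0,1)$ and $r_0$ such that for $r\ge r_0$ and $\|s\|\le\delta r$ the laws of $\Pi_{r,s}$ and $\Pi_{r,0}$ have total variation distance at most $\ep$.
\end{Prop}

\section{Markov chain for infection patterns on boxes}\label{Sec:Markov}

In this section and the next $p=1/2$. The letters $c,C$ denote positive constants that may change from line to line. We write $B(z,a)$ for a closed Euclidean disc and set $B_m:=B(0,m)\cap\Z^2$.

\subsection{Known properties of critical percolation}

We use the following results.
\begin{itemize}
\item[(T1)] Standard consequences of the Russo--Seymour--Welsh (RSW) estimates, see \cite{G,K2}. For $2\le m\le M/2$ the probability that no open circuit in $B_M\setminus B_m$ surrounds $0$ is at most $C(m/M)^c$, and the same holds for the dual configuration. Moreover $\pi(r)\le C\pi(8r)$,
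$$\P(0\lra\Z^2\setminus B_M\mid B_m\lra\Z^2\setminus B_M)\ge c\pi(m),\quad\text{ and }\quad c\le f(x)/\pi(|x|)^2\le C.$$
\item[(T2)] The probability that an annulus with radii $1\le a<b$ is crossed by four alternating open and dual-open arms is at most $C(a/b)^{1+c}$. This is due to Garban \cite[Appendix B]{SS}.
\item[(T3)] Results of Schramm and Smirnov \cite{SS}. A quad is a topological rectangle with two marked opposite sides. A configuration is encoded by the set of quads it crosses, which is a point of a compact metrizable space on which translations act continuously. Let $\mu$ be a subsequential limit of the laws of critical percolation as the mesh tends to $0$. Then every crossing event is a $\mu$-continuity set (Lemma 5.1 there). For a polygonal Jordan curve, the crossing events of the quads disjoint from this curve generate the Borel $\sigma$-field up to $\mu$-null sets (the Factorization Theorem).
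\end{itemize}
In (T3) open edges are thickened to tiles. An open path in a quad between its marked sides is a crossing, and every crossing can be followed by an open path up to an error of the order of the mesh.

\subsection{Shifting the inner box}

Here we prove Proposition \ref{Prop:shift}. It suffices to consider a sequence of pairs $(r,s)$ with $r\to\infty$ and $\|s\|/r\to0$. Given a percolation configuration $\om$ we define $\tom$ by
$$\tom(e+s):=\om(e)\ \text{ for }e\in E_{4r-\|s\|},\qquad\tom(e):=\om(e)\ \text{ for }e\notin E_{4r},$$
and by independent fair coins on the remaining edges. Then $\tom$ has the same law as $\om$. We will show that $\Pi_{r,0}(\om)=\Pi_{r,s}(\tom)$ with probability tending to $1$. In this subsection all lengths are divided by $r$.

\begin{Lem}\label{Lem:quads}
For every quad $Q$ the probability that $Q$ is crossed in exactly one of $\om,\tom$ tends to $0$.
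\end{Lem}

\Pf Passing to a subsequence, we may assume that the law of $\om$ converges to some $\mu$. Let $\ep>0$. By (T3) there are quads $Q_1,\dots,Q_m$ disjoint from $\partial\La_4$ and a Boolean function of their crossing indicators that differs from the crossing indicator of $Q$ with $\mu$-probability less than $\ep$. All these events are continuity sets. Hence for large $r$ the same function predicts the crossing of $Q$ with error probability less than $\ep$, both in $\om$ and in $\tom$.

If $Q_i$ lies outside $\La_4$, it is crossed in $\om$ iff it is crossed in $\tom$, for large $r$. If it lies inside, it is crossed in $\tom$ iff it is crossed in the translate $\om+s/r$. The pair $(\om,\om+s/r)$ converges in law to a pair of identical samples of $\mu$. So the two crossing indicators of $Q_i$ agree with probability tending to $1$. The upper limit of the probability in the lemma is therefore at most $2\ep$. \qed

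\bigskip

It remains to pass from macroscopic crossings to connections between single vertices. Let
$$\Omega:=\{z:2\le\|z\|\le6\},\qquad P_1:=\Omega\cap\{z_1\le1\},\qquad P_2:=\Omega\cap\{z_1\ge-1\},$$
and let $P_3,P_4$ be the two rectangles forming $P_1\cap P_2$. These four polygons are simply connected. Let $\Sigma$ be the union of their boundaries. For small constants $\eta_2\ll\eta_1$ consider the following properties.
\begin{itemize}
\item[(G1)] In each of $\om,\tom$, for all $z\in\Sigma$ and $(a,b)\in\{(2\eta_1,1/4),(\eta_2,\eta_1/4)\}$, any two open paths that meet $B(z,a)$ and leave $B(z,b)$ are joined by an open path in $B(z,b)$.
\item[(G2)] If $z,z'\in\partial P_i$ with $|z-z'|>\eta_1$ are joined in $P_i$ by a path open in one of $\om,\tom$, then $B(z,\eta_2)$ and $B(z',\eta_2)$ are joined by a path open in the other, staying within distance $\eta_2$ of $P_i$.
\end{itemize}
Cover $\Sigma$ by $O(1/a)$ discs of radius $a$. If (G1) fails for $(a,b)$, there are four alternating arms from radius $2a$ to radius $b/2$ around one of their centres. By (T2) this has probability at most $Ca^{-1}(a/b)^{1+c}$, which is as small as we wish if we first choose $\eta_1$ and then $\eta_2$. For (G2) we divide $\partial P_i$ into arcs of diameter at most $\eta_2/2$ and apply Lemma \ref{Lem:quads} to the finitely many quads given by $P_i$ and two disjoint arcs. Thus the probability of (G2) tends to $1$, and the next lemma completes the proof of Proposition \ref{Prop:shift}.

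\begin{Lem}
For large $r$, (G1) and (G2) imply $\Pi_{r,0}(\om)=\Pi_{r,s}(\tom)$.
\end{Lem}

\Pf An anchor at $z\in\Sigma$ is an $\tom$-open path in $U_s$ of diameter at least $1$ that meets $B(z,\eta_2)$. Two anchors are linked if an $\tom$-open path in $U_s$ joins them. All paths provided by (G1) and (G2) lie in $U_0\cap U_s$.

\medskip
\noindent\emph{Step 1. If $z,z'\in\partial P_i$ are joined by an $\om$-open path in $P_i$, then every anchor at $z$ is linked to every anchor at $z'$.}

If $|z-z'|\le\eta_1$, this is (G1) for the first pair of radii. Otherwise (G2) gives an $\tom$-open path from $B(z,\eta_2)$ to $B(z',\eta_2)$. By (G1) for the second pair of radii it is joined to both anchors.

\medskip
\noindent\emph{Step 2. The same holds if $z,z'\in\partial\Omega$ are joined by an $\om$-open path $\gamma$ in $\Omega$.}

A traversal is a minimal subpath of $\gamma$ joining the lines $\{z_1=1\}$ and $\{z_1=-1\}$. If there is none, $\gamma$ lies in $P_1$ or $P_2$, and Step 1 applies. Otherwise let the successive traversals go from $u_j$ to $w_j$, $1\le j\le m$. Their directions alternate. Each lies in $P_3$ or $P_4$, so (G2) provides a path that is an anchor both at $u_j$ and at $w_j$. Consider the subpaths of $\gamma$ from $z$ to $w_1$, from $u_j$ to $w_{j+1}$, and from $u_m$ to $z'$. Each of them lies in $P_1$ or $P_2$ and has both endpoints on the boundary of that polygon. Step 1 therefore links the anchors one after the other.

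\medskip
\noindent\emph{Step 3. Conclusion.}

Take an $\om$-open path in $U_0$ between two vertices of $\partial\La_1\cup\partial\La_8$. Remove those of its maximal subpaths in $\Omega$ that meet $\{3<\|z\|<5\}$. Every remaining piece lies in $\La_3$ or in $\{\|z\|\ge5\}$. It thus has an $\tom$-open copy in $U_s$, shifted by $s/r$ in the first case and unshifted in the second.

Let $\gamma$ be a removed subpath, with endpoints $z,z'\in\partial\Omega$. Its initial segment up to the first visit to $\partial\La_3\cup\partial\La_5$ also has such a copy. This copy is an anchor at $z$ and is attached to the copy of the preceding piece. In the same way the final segment gives an anchor at $z'$ attached to the copy of the following piece. By Step 2 these anchors are linked. Hence every connection of $\Pi_{r,0}(\om)$ is present in $\Pi_{r,s}(\tom)$. The converse follows by exchanging $\om$ and $\tom$ and reversing the shift. \qed

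\subsection{Proof of Theorem \ref{Thm:smooth}}

We iterate over scales, in the spirit of compactness proofs of elliptic regularity \cite{AL}. Let $\xi$ be a pattern on $V_{8r}$ and $h:=h_{8r,\xi}$. Together $\xi$ and $\Pi_{r,s}$ induce a pattern $X_s$ on $V_r$, by a rule that does not depend on $s$. Conditioning on the edges of $U_s$ and using translation invariance, we get the Markov property
\begin{equation}\label{equ:Markov}
h(s+v)=\E\big(h_{r,X_s}(v)\big)\quad\text{ for }v\in\La_r\cap\Z^2.
\end{equation}
For $r\ge k$ let $a_k(r)$ be the maximum of $|D^\alpha h_{r,\xi'}(0)|$ over all $|\alpha|=k$ and all patterns $\xi'$ on $V_r$. We have $a_0(r)\le\pi(r)$. Conditioning on the edges between two concentric boxes shows that $a_k$ is non-increasing.

Let $k\ge1$ and $\ep>0$, and take $\delta,r_0$ from Proposition \ref{Prop:shift}. Let $\alpha=\beta+e_i$ have order $k$. Taking differences in $v$ in \eqref{equ:Markov} gives, for large $r$ and $\|s\|\le\delta r$,
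$$|D^\beta h(s)|\le a_{k-1}(r)\quad\text{ and }\quad|D^\alpha h(s)-D^\alpha h(0)|\le2\ep\,a_k(r).$$
With $m:=\lfloor\delta r\rfloor$ we have $\sum_{0\le j<m}D^\alpha h(je_i)=D^\beta h(me_i)-D^\beta h(0)$. Therefore
$$a_k(8r)\le\frac2m\,a_{k-1}(r)+2\ep\,a_k(r).$$
Let $b_k(r):=r^ka_k(r)/\pi(r)$, let $C_0$ satisfy $\pi(r)\le C_0\pi(8r)$, and choose $\ep:=1/(4\cdot8^kC_0)$. For large $r$ we obtain
$$b_k(8r)\le\frac{4\cdot8^kC_0}{\delta}\,b_{k-1}(r)+\frac12\,b_k(r).$$
Since $b_0\le1$, induction on $k$ shows that $b_k$ is bounded along the powers of $8$. By the monotonicity of $a_k$ and (T1) it is bounded for all $r\ge k$. This is the first claim.

For the second claim we may assume that $x$ is large. Let $r:=\lfloor\|x\|/3\rfloor$. The edges outside $E_r+x$, with the infection starting at $0$, induce a pattern $X$ on the boundary of $\La_r+x$, and $f(x+v)=\E(h_{r,X}(v))$. The function $h_{r,X}$ vanishes unless $0\lra V_r$. Thus $|D^\alpha f(x)|\le\pi(r)a_k(r)\le Cr^{-k}\pi(r)^2$, and (T1) gives the claim. \qed

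\section{The critical value of $p$}\label{Sec:critical}

\subsection{Ratios of connection probabilities}

The interfaces between open and dual-open clusters can be drawn as disjoint simple loops. We use the following result of \cite[Section 1]{O}.
\begin{itemize}
\item[(T4)] As the mesh tends to $0$, the collection of all loops converges in law to a M\"obius invariant limit, the nested whole-plane CLE$_6$. Here two collections are $\ep$-close if their loops can be matched within uniform spherical distance $\ep$, leaving only loops of spherical diameter at most $\ep$ unmatched. Furthermore $\pi(r)=r^{-5/48+o(1)}$.
\end{itemize}
The next proposition is an expected consequence. For the triangular lattice see \cite{GPS,Ca}, and for rotation invariance on $\Z^2$ see \cite{DK}. We include a proof. Its first step is the one-arm coupling of \cite{K2,GPS}.

\begin{Prop}\label{Prop:ratio}
If $x_n\in\Z^2$ and $x_n/n\to y\ne0$, then $f(x_n)/f(ne_1)\to|y|^{-5/24}$.
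\end{Prop}

\Pf \emph{Step 1. From points to discs.} Let $2\le m\le M/2$. For a nonempty vertex set $Z$ disjoint from $B_M$ let $q(Z):=\P(0\lra Z\mid B_m\lra Z)$. We claim that for any two such sets
\begin{equation}\label{equ:coupling}
|q(Z)-q(Z')|\le C\pi(m)(m/M)^c.
\end{equation}
We couple the two conditioned measures. The edges with both endpoints in $B_m$ are unaffected by the conditioning; we take them equal and independent of everything else. We first sample the edges with an endpoint outside $B_M$. The other edges are sampled one at a time, using common uniform variables. By Harris' inequality each conditional probability of being open is at least $1/2$. So both configurations dominate the critical configuration $\om^0$ defined by the uniform variables.

We reveal the edges from the outside until we have found the outermost $\om^0$-open circuit $\gamma$ around $0$ in $B_M\setminus B_m$, together with all edges outside it. If $\gamma$ exists, both conditional laws inside $\gamma$ equal $\P(\,\cdot\mid B_m\lra\gamma)$. We then take the configurations equal there, so that $0\lra Z$ in the first iff $0\lra Z'$ in the second. A discrepancy thus requires that $\gamma$ does not exist and, independently, that $0$ is connected to the boundary of $B_m$. This proves \eqref{equ:coupling}.

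By (T1), $q_0:=q(\Z^2\setminus B_M)\ge c\pi(m)$. Hence $q(Z)=(1+O((m/M)^c))q_0$ for all $Z$. Applying this around $0$ and then around $x$ gives
\begin{equation}\label{equ:discs}
f(x)=\big(1+O((m/M)^c)\big)\,q_0^2\;\P(B_m\lra B_m+x)\quad\text{ for }|x|\ge2M.
\end{equation}

\emph{Step 2. From discs to loops.} Let $J(m)$ be the event that an open path joins the discs $B(0,m)$ and $B(x_n,m)$, and let $J^*(m)$ be the same event for dual-open paths. A loop separates the discs if it avoids them and is non-contractible in their complement on the sphere. Let $N(m)$ be the event that no loop separates them. Clusters of both types are the vertices of a tree whose edges are the loops, and those meeting a given disc form a subtree. Therefore
$$J(m)\cup J^*(m)\subset N(m)\subset J(m+2)\cup J^*(m+2).$$
By self-duality $\P(J(m-1))\le\P(J^*(m))\le\P(J(m+1))$, and by Harris' inequality $\P(J\cap J^*)\le\P(J)\P(J^*)$. For $m=\rho n$ with small $\rho$, these bounds and (T1) give
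\begin{equation}\label{equ:sandwich}
\P(N(m-3))\le2\P(J(m))\le(1+C\rho^c)\,\P(N(m+1)).
\end{equation}

Let $O_\rho$ be the set of loop collections containing a loop that separates $B(0,\rho)$ and $B(y,\rho)$. It is open, and its closure lies in $O_{\rho'}$ for every $\rho'<\rho$. Let $u(\rho,y)$ be the probability of its complement under the limit law in (T4). This is monotone in $\rho$ and depends on $y$ only through $|y|$. At every continuity point $\rho$, hence for all but countably many $\rho$, we get $\P(N(\rho n+O(1)))\to u(\rho,y)$. By RSW $u(\rho,y)>0$.

\emph{Step 3. The limit.} Use \eqref{equ:discs} with $m=\rho n$ and $M=n\min\{1,|y|\}/3$, together with \eqref{equ:sandwich}. Both the upper and the lower limit of $f(x_n)/f(ne_1)$ are then of the form $(1+O(\rho^c))\,u(\rho,y)/u(\rho,e_1)$. Letting $\rho\to0$, we see that the ratio converges to some $\Phi(|y|)\in(0,\infty)$. As this holds for every approximating sequence, $\Phi$ is continuous and $\Phi(tt')=\Phi(t)\Phi(t')$. So $\Phi(t)=t^{-\kappa}$ for some $\kappa$. Finally $f(ne_1)=n^{-5/24+o(1)}$ by (T1) and (T4), which gives $\kappa=5/24$. \qed

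\subsection{Proof of Theorem \ref{Thm:crit}}

Let $\kappa:=5/24$. We claim that for every multi-index $\alpha$, locally uniformly in $y\ne0$ with $ny\in\Z^2$,
\begin{equation}\label{equ:derivatives}
n^{|\alpha|}\,\frac{D^\alpha f(ny)}{f(ne_1)}-\partial^\alpha|y|^{-\kappa}\to0.
\end{equation}
For $\alpha=0$ this is Proposition \ref{Prop:ratio}. Suppose it holds for $\beta$, and let $\alpha=\beta+e_i$. Average the first term of \eqref{equ:derivatives} over the points $ny+je_i$, $0\le j<\lfloor\delta n\rfloor$. By Theorem \ref{Thm:smooth} for order $|\alpha|+1$, this changes it by $O(\delta)$. The average telescopes, so it converges to the difference quotient of $\partial^\beta|y|^{-\kappa}$ with step $\delta e_i$. Letting $\delta\to0$ proves \eqref{equ:derivatives}.

Fix a small $\ep>0$. If $x_1\ge\ep|x|$, then \eqref{equ:derivatives} gives
$$D_1f(x)=\big(-\kappa x_1|x|^{-2}+o(|x|^{-1})\big)f(x),$$
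which is \eqref{equ:crit}. If $0\le x_1\le\ep|x|$, we use that $f$ is even in its first coordinate. This gives $D_1f(-x_1-1,x_2)=-D_1f(x)$, and so
$$2D_1f(x)=\sum_{j=-x_1-1}^{x_1-1}D_1^2f(j,x_2).$$
We have $\partial_1^2|y|^{-\kappa}=-\kappa|y|^{-\kappa-2}(1-(\kappa+2)y_1^2/|y|^2)$. By \eqref{equ:derivatives} each of the $2x_1+1$ terms therefore equals $(-\kappa+O(\ep^2)+o(1))|x|^{-2}f(x)$. Since $\ep$ is arbitrary, \eqref{equ:crit} follows.

By symmetry the same holds for the second coordinate. So there is an $R$ such that $f(x)\ge f(y)$ whenever $0\le x\le y$ and $|x|\ge R$. For each of the finitely many remaining $x$ only finitely many $y$ satisfy $f(y)>f(x)$, because $f(y)\to0$. \qed

\section{Non-critical values of $p$}\label{Sec:noncritical}

Here we prove Theorem \ref{Thm:all}. The case $p=1/2$ is contained in Theorem \ref{Thm:crit}. We fix $p\ne1/2$ and $\sigma>0$, and consider $w=(n,v)\in\Z^2$ with $|v|\le\sigma n$ and $n$ large. Constants may depend on $p$ and $\sigma$, but not on $w$.

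Let $p':=\min\{p,1-p\}$. There is a norm $\nu$ on $\R^2$, invariant under the lattice symmetries, with $f_{p'}(x)\le e^{-\nu(x)}$ and
\begin{equation}\label{equ:OZ}
f_{p'}(x)=(1+o(1))\,\Psi(x/|x|)\,|x|^{-1/2}e^{-\nu(x)}\quad\text{ as }|x|\to\infty.
\end{equation}
Here $\Psi$ is positive and continuous, and the unit ball of $\nu$ is strictly convex. This is due to Campanino and Ioffe \cite{CI}. Symmetry and strict convexity give $\nu(1,y)>\nu(0,y)$ for all $y$. By compactness and convexity there is thus a $c_0>0$ such that
\begin{equation}\label{equ:slope}
\nu(w+je_1)\ge\nu(w)+c_0j\quad\text{ for all }j\ge0.
\end{equation}

\subsection{Small values of $p$}

For $p<1/2$ the claim is immediate from these known results: \eqref{equ:OZ} and \eqref{equ:slope} give $f_p(w+e_1)/f_p(w)\le e^{-c_0}+o(1)$.

\subsection{Large values of $p$}

Let $p>1/2$, so that the dual-open edges form a subcritical percolation with parameter $p'$. Let $C_x$ be the open cluster of $x$ and $\theta:=\P_p(|C_0|=\infty)$. If $C_x$ is finite, its outer boundary $\Ga_x$ is the innermost dual-open circuit around $x$. For a dual circuit $\Ga$ let $I(\Ga)$ be the set of vertices inside it. Given $\Ga_x=\Ga$, the edges with no endpoint in $I(\Ga)$ are unbiased. We recall that a.s.\ the infinite cluster is unique, and that every infinite cluster meets every half-plane, even after deleting finitely many vertices.

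A quantity is called negligible if its absolute value is at most $e^{-2\nu(w)-cn}$ for some $c>0$ and all large $n$. We set $\per(a,b,z):=\nu(a-b)+\nu(b-z)+\nu(z-a)$.

\begin{Lem}\label{Lem:circuits} Dual circuits.
\begin{itemize}
\item[(a)] The probability that some dual-open circuit surrounds three given vertices $a,b,z$ (not necessarily distinct) is at most $C(1+\per(a,b,z))^7e^{-\per(a,b,z)}$.
\item[(b)] $\P_p(0\lra w,\ |C_0|<\infty)\ge e^{-2\nu(w)-o(n)}$.
\end{itemize}
\end{Lem}

\Pf (a) Draw rays from the centroid through $a,b,z$, choosing any ray if a vertex equals the centroid. We may assume that the three vertices are not all equal. The circuit meets each ray beyond the respective vertex, and the three meeting points span a triangle containing $a,b,z$. If this triangle has diameter $d$, its $\nu$-perimeter is at least $\max\{\per(a,b,z),cd\}$. Round its corners to dual vertices of the circuit. They cut the circuit into three edge-disjoint paths. The BK inequality and a union bound give the estimate $C\sum_{d\ge1}d^6e^{-\max\{\per(a,b,z),cd\}}$, which implies (a).

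(b) Fix $\ep>0$. Choose $m\ge1/\ep$ so large that $\theta^2\ge2e^{-\ep m}$ and $f_{p'}(y)\ge2e^{-\nu(y)-\ep|y|}$ for $|y|\ge m/2$. Choose $d\ge3m$ so large that, for $|y|\le3m$, restricting paths to $B(0,d)$ reduces $f_p(y)$ and $f_{p'}(y)$ by a factor of at most $2$. Surround the segment $[0,w]$ by the rectangle with two sides parallel to it and all sides at distance $10d$ from it. Divide the segment and the sides into steps of length between $m$ and $2m$, and round their endpoints to primal and dual vertices respectively.

By Harris' inequality and $f_p\ge\theta^2$, all steps of the segment are realized by such restricted open paths with probability at least $e^{-C\ep n}$. Likewise, for large $n$ all steps of the rectangle are realized by restricted dual-open paths with probability at least $e^{-2\nu(w)-C\ep n}$. These events depend on disjoint sets of edges, and together they imply the event in (b). \qed

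\bigskip

Let $F$ and $G$ be the indicators of $\{|C_0|<\infty\}$ and $\{|C_w|<\infty\}$. By uniqueness of the infinite cluster and Harris' inequality,
\begin{equation}\label{equ:g}
g(w):=f_p(w)-\theta^2=\Cov(F,G)+\P_p(0\lra w,\ |C_0|<\infty)\ge e^{-2\nu(w)-o(n)}.
\end{equation}
So negligible quantities are $o(g(w))$. For an integer $\ell$ let $F_\ell$ be the indicator of $\{C_0\subset\{x_1<\ell\}\}$. We split $g(w)=L(w,\ell)+R(w,\ell)$, where
$$L(w,\ell):=\Cov(F-F_\ell,G),\qquad R(w,\ell):=\Cov(F_\ell,G)+\P_p(0\lra w,\ |C_0|<\infty).$$
Up to negligible errors, both parts are of the following form.

\begin{Def}
Let $H_t:=\{x:x_1\le t\}$. For $t\le\ell<n$ and a dual circuit $\Ga$ let
\begin{align*}
\psi_{w,t}(\Ga)&:=\P_p\big(w\lra H_t,\text{ but not by a path avoiding }I(\Ga)\big),\\
S(w,t,\ell)&:=\E_p\big(\psi_{w,t}(\Ga_0);\ C_0\text{ is finite and meets }\{x_1\ge\ell\}\big).
\end{align*}
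\end{Def}

\begin{Lem}\label{Lem:split}
The function $L(w,\ell)$ is non-increasing in $\ell$ and takes values in $[0,g(w)]$. For $n/3\le\ell\le3n/4$ and $n/4\le t\le\ell-n/7$ the differences
$$L(w,\ell)-S(w,t,\ell)\quad\text{ and }\quad R(w,\ell)-S(w,n-\ell,n-\ell)$$
are negligible.
\end{Lem}

\Pf Conditioning on $\Ga_0$ shows that $L(w,\ell)$ is given by the formula for $S(w,t,\ell)$ with $w\lra H_t$ replaced by $w\lra\infty$. This is nonnegative and non-increasing in $\ell$, and for $\ell\le0$ it equals $\Cov(F,G)\le g(w)$.

To compare $L$ and $S$, evaluate both inner probabilities in an independent configuration. Let $C_w'$ be the cluster of $w$ there, and let $B$ be its cluster after deleting $I:=I(\Ga_0)$, with $B=\emptyset$ if $w\in I$. If exactly one of the two inner events occurs, then a.s.\ one of the following holds.
\begin{itemize}
\item[(i)] $B$ is finite, is adjacent to $I$ and meets $H_t$.
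\item[(ii)] $C_w'$ is finite and meets both $I$ and $H_t$.
\end{itemize}

Given $\Ga_0$ with $w\notin I$, the set $B$ has the law of $C_w$. So the contribution of (i) is at most the probability that $C_0$ and $C_w$ are finite, distinct and adjacent, that $C_0$ meets $\{x_1\ge\ell\}$, and that $C_w$ meets $H_t$. In this case one dual-open circuit surrounds $C_0\cup C_w$. Fix a small $\eta>0$. By strict convexity, a point $z$ at distance $d\ge\eta n$ from $[0,w]$ satisfies $\per(0,w,z)\ge2\nu(w)+c(\eta)d$. By Lemma \ref{Lem:circuits}(a) we may therefore assume that both clusters stay within distance $\eta n$ of $[0,w]$.

The circuits $\Ga_0,\Ga_w$ then contain two edge-disjoint crossings of the strip $\{0<x_1<t\}$ and two of $\{\ell<x_1<n\}$. They contain three of $\{t<x_1<\ell\}$, namely above, between and below the open crossings by $C_0$ and $C_w$. A crossing of a strip of width $b$ has displacement $(b/n)w+O(\eta n)$. By the BK inequality the probability is at most
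$$n^C\exp\Big(-\big(2+\tfrac{\ell-t}n\big)\nu(w)+C\eta n\Big),$$
which is negligible for small $\eta$.

In case (ii) there are vertices $z,a,b$ with $a_1\ge\ell$ and $b_1\le t$, such that $0,z,a$ are surrounded by a circuit in the first configuration and $w,z,b$ by a circuit in the second. By the triangle inequality
$$\per(0,z,a)+\per(w,z,b)\ge\nu(w)+\big(\nu(a)+\nu(b-a)+\nu(w-b)\big)\ge2\nu(w)+cn.$$
The last step uses strict convexity, compactness and $(b-a)_1\le-n/7$. The left side also grows linearly in $|z|+|a|+|b|$. Summing the bounds of Lemma \ref{Lem:circuits}(a) shows that (ii) is negligible.

For $R$ we condition on $\Ga_w$ in
$$R(w,\ell)=\E_p\big(F_\ell+1_{\{0\lra w\}}-\E_p(F_\ell);\ |C_w|<\infty\big).$$
Let $H':=\{x_1\ge\ell\}$, and let $\psi'(\Ga)$ be the probability that $0\lra H'$, but not by a path avoiding $I(\Ga)$. If $0\notin I(\Ga_w)$, the conditional expectation of the integrand is $\psi'(\Ga_w)$. If $0\in I(\Ga_w)$, the integrand equals $\psi'(\Ga_w)-1_{\{0\lra H',\,0\not\lra w\}}$. The reflection $x\mapsto w-x$ shows that the terms $\psi'$ contribute $S(w,n-\ell,n-\ell)$. On the remaining event $\Ga_w$ surrounds $0$ and $w$, and $\Ga_0$ is an edge-disjoint circuit around $0$ that reaches $H'$. This is negligible by the BK inequality and Lemma \ref{Lem:circuits}(a). \qed

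\bigskip

We now insert layers into the boundary of $C_0$. Obtaining ratio estimates from local insertions is an idea of Kesten \cite{K1}. In place of his pattern theorem we use the log-convexity of moments.

\begin{Lem}\label{Lem:insert}
Let $\lambda:=e^{-c_0/2}$. For $n/4\le t\le\ell\le3n/4$ we have, up to a negligible error,
$$S(w+e_1,t+1,\ell+1)\le\lambda\,S(w,t,\ell).$$
\end{Lem}

\Pf Let $S_j:=S(w+je_1,t+j,\ell+j)$. On the event defining $\psi$, the target either lies in $I(\Ga_0)$, or its cluster off $I(\Ga_0)$ is finite and adjacent to $I(\Ga_0)$. As in case (i) above, $S_j$ is thus at most the probability that a dual-open circuit surrounds $0$ and $w+je_1$. By Lemma \ref{Lem:circuits}(a) and \eqref{equ:slope},
\begin{equation}\label{equ:upper}
S_j\le n^Ce^{-2\nu(w)-2c_0j}\quad\text{ for }0\le j\le n.
\end{equation}

\emph{Step 1. Shapes.} A shape is a connected dual graph $K$ consisting of a circuit $\Ga$ around $0$ and some edges inside $\Ga$, and containing no other circuit around $0$. Let $\partial K$ be the set of dual edges inside $\Ga$ that touch $K$ but do not belong to it. Set $W(K):=(1-p)^{|K|}p^{|\partial K|}$, where $|K|$ counts edges.

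If $C_0$ is finite, the component of $\Ga_0$ among the dual-open edges on or inside $\Ga_0$ is a shape. It equals $K$ with probability $W(K)q(K)$. Here $q(K)$ is the probability that the dual edges inside $\Ga$ not touching $K$ contain no dual-open circuit around $0$. Let $M:=\lfloor n/10\rfloor$, and define $q_M(K)$ in the same way using only circuits in $\La_M$. By Harris' inequality and exponential decay, $(1-e^{-cn})q_M\le q\le q_M$. Hence $S_j=(1+O(e^{-cn}))\tilde S_j$, where
$$\tilde S_j:=\sum_KW(K)\,q_M(K)\,\psi_{w+je_1,t+j}(\Ga)\,1_{\{I(\Ga)\text{ meets }\{x_1\ge\ell+j\}\}}.$$
By \eqref{equ:upper} it suffices to compare $\tilde S_1$ and $\tilde S_0$. The factor $q_M(K)$ depends only on the parts of $K$ and $I(\Ga)$ in $\{x_1\le M+1\}$. The last two factors are a function of $(I(\Ga)\cap\{x_1\ge t+j\})-je_1$, and this function is the same for all $j$.

\emph{Step 2. Stretching.} To stretch a shape at an integer $i>0$, cut it along the line $\{x_1=i\}$, move the right part by $e_1$, and replace every cut edge by two consecutive edges. The result is a shape. Its new column of dual vertices is straight, meaning that every vertex of the shape in this column has both horizontal edges and no vertical edge. Conversely, a straight column can be contracted, and this does not affect which other columns are straight.

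For a shape contributing to $\tilde S_j$, contract all straight columns between $\{x_1=M+1\}$ and $\{x_1=t+j\}$. This moves the second line to some position $t^\circ$. We call the resulting shape together with $t^\circ$ the core. The shapes in $\tilde S_j$ with a given core are obtained, each exactly once, by stretching it $k_i\ge0$ times at every $i\in\{M+1,\dots,t^\circ\}$, where $\sum_ik_i=t+j-t^\circ$. By Step 1 all factors other than $W$ depend only on the core.

Stretching $k_i\ge1$ times at $i$ multiplies $W$ by $b_ia_i^{k_i}$, with $a_i,b_i$ as follows. The factor $a_i$ consists of $1-p$ for each cut edge and $p$ for each vertical edge of $\partial K$ in one new column. There are at most twice as many of the latter as of the former. The factor $b_i\le1$ consists of $p$ for each edge of $\partial K$ that crosses the line and has both endpoints in $K$, since such an edge splits into two. If the core has $N_i$ vertices in the column directly left of the line, then $a_ib_i\ge(p^2(1-p))^{N_i}$.

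Put $k:=t-t^\circ$. Up to a factor independent of $j$, the core contributes $h_{k+j}$ to $\tilde S_j$, where $h_m:=0$ for $m<0$ and otherwise
$$h_m:=\sum_{\sum_ik_i=m}\ \prod_{i:\,k_i\ge1}b_ia_i^{k_i}=\frac{\E(Y^m)}{m!},\qquad Y:=\sum_ia_i\beta_i\zeta_i.$$
Here the $\beta_i$ are Bernoulli variables with means $b_i$, the $\zeta_i$ are standard exponential variables, and all are independent. Moments are log-convex. Therefore
\begin{equation}\label{equ:moments}
(m+1)\,h_{m+1}/h_m\ \text{ is non-decreasing in }m\ge0\text{ and at least }\E(Y)=\sum_ia_ib_i.
\end{equation}

\emph{Step 3. Comparison.} Subcritical cluster sizes have exponential tails \cite[Theorem 6.75]{G}. So for a large constant $C_1$ the shapes with more than $C_1n$ vertices make a negligible contribution to $\tilde S_1$. Consider a core with at most $C_1n$ vertices that contributes to $\tilde S_1$, so that $k\ge-1$. If $k\le n/20$, there are at least $n/10$ indices $i$, and at least half of them satisfy $N_i\le20C_1$. In this case $\E(Y)\ge c_1n$ for a constant $c_1\in(0,1/20)$.

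The cores with $h_{k+1}\le\lambda h_k$ contribute at most $\lambda\tilde S_0$ to $\tilde S_1$. For any other core, and $1\le j\le\delta n$, \eqref{equ:moments} gives
$$\frac{h_{k+j+1}}{h_{k+j}}\ge
\begin{cases}
\lambda/(1+2\delta/c_1)&\text{ if }k+1\ge c_1n/2,\\
c_1/(c_1/2+\delta)&\text{ if }k+1<c_1n/2.
\end{cases}$$
Choose $\delta\in(0,1/2)$ such that both bounds are at least $\lambda^2=e^{-c_0}$, and let $J:=\lfloor\delta n\rfloor$. These other cores then contribute at most $e^{c_0J}\tilde S_{J+1}$ to $\tilde S_1$. By \eqref{equ:upper} this is at most $n^Ce^{-2\nu(w)-c_0J}$, which is negligible. \qed

\subsection{Proof of Theorem \ref{Thm:all}}

Only $p>1/2$ remains. Let $t:=\lfloor n/3\rfloor$ and $n/2\le\ell\le2n/3$. Apply Lemma \ref{Lem:insert} to the pairs $(t,\ell)$ and $(n-\ell-1,n-\ell-1)$, and Lemma \ref{Lem:split} to both $w$ and $w+e_1$. Up to negligible errors this gives
$$L(w+e_1,\ell+1)\le\lambda L(w,\ell)\quad\text{ and }\quad R(w+e_1,\ell+1)\le\lambda R(w,\ell+1).$$
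Adding these and using \eqref{equ:g} we get, uniformly in $\ell$,
$$g(w+e_1)\le\lambda\big(g(w)+L(w,\ell)-L(w,\ell+1)\big)+o(g(w)).$$
We average over $\ell$. The differences telescope, and $0\le L\le g(w)$, so their average is $O(g(w)/n)$. Thus $g(w+e_1)\le(\lambda+o(1))g(w)$. Since $\lambda<1$ and $g(w)>0$, we have $f_p(w+e_1)<f_p(w)$ for all large $n$. \qed

\end{document}
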